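\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand\QQ{\mathbb Q}
\newcommand\ZZ{\mathbb Z}
\newcommand\RR{\mathbb R}
\newcommand\NN{\mathcal N}
\newcommand\R{\mathcal R}
\newcommand\EE{\mathcal E}
\newcommand\JJ{\mathcal J}
\newcommand\So{S^\circ}
\newcommand\ee{{\boldsymbol\eta}}
\newcommand\ep{\varepsilon}
\newcommand\dd{\,\mathrm d}
\newcommand\gs{\mathfrak g}
\newcommand\br[1]{\langle #1\rangle}
\newcommand\lap{\lessapprox}
\DeclareMathOperator*{\Res}{Res}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[The error term on a quartic Del Pezzo surface]{The error term in Manin's conjecture for the split $\mathbf D_4$ quartic Del Pezzo surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the remainder in the asymptotic formula of Derenthal and Tschinkel for the number of rational points of height at most $B$ on the split quartic Del Pezzo surface of type $\mathbf D_4$. We prove that it is $O(B^{11/13+\ep})$ and that its quotient by $B^{4/5}$ is unbounded in both directions. Under the Riemann hypothesis, $B^{4/5}$ is its exact order in mean square: we obtain an asymptotic formula for the mean square, and a limiting distribution.
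\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A point of $\mathbb P^n(\QQ)$ with coprime integral coordinates $x_j$ has height $H(\mathbf x)=\max|x_j|$. Consider an anticanonically embedded Del Pezzo surface $S$ over $\QQ$, with at most rational double points and with Zariski dense rational points. Write $\So$ for the complement of its lines, and
\[N(B)=\#\{\mathbf x\in\So(\QQ)\mid H(\mathbf x)\le B\},\qquad Z(s)=\sum_{\mathbf x\in\So(\QQ)}H(\mathbf x)^{-s}.\]
A strong form of Manin's conjecture \cite{FMT} asserts that
\begin{equation}\label{eq:manin}
N(B)=c_{S,H}\,B\,Q(\log B)+\Delta(B),
\end{equation}
with $\Delta(B)\ll B^{1-\delta}$ for some $\delta>0$. Here $c_{S,H}$ is Peyre's constant \cite{Pey}, and $Q$ is monic, of degree one less than the Picard rank of the minimal desingularization. The conjecture does not predict the true size of $\Delta$; see \cite[Section 2]{Bro} for this question. Table~\ref{tab} lists some upper bounds.

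\begin{table}[ht]\centering
\begin{tabular}{|c|c|c|c|c|}\hline
degree&type&form&$\Delta(B)\ll$&reference\\\hline\hline
3&$3\mathbf A_2$&split&$B^{7/8}$&\cite{Bre}\\
3&$\mathbf E_6$&split&$B^{10/11+\ep}$&\cite{BBD}\\\hline
4&$\mathbf D_5$&split&$B^{11/12+\ep}$&\cite{BB1}\\
4&$\mathbf D_4$&non-split&$B^{29/32+\ep}$&\cite{BB2}\\
4&$\mathbf D_4$&split&$B(\log B)^3$&\cite{DT}\\
4&$\mathbf D_4$&split&$B^{11/13+\ep}$&Theorem~\ref{thm:upper}\\\hline
\end{tabular}
\smallskip
\caption{Error terms for singular Del Pezzo surfaces}\label{tab}
\end{table}

From here on, $S\subset\mathbb P^4$ is the split surface of type $\mathbf D_4$,
\[x_0x_3-x_1x_4=x_0x_1+x_1x_3+x_2^2=0.\]
Derenthal and Tschinkel \cite[Theorem 2]{DT} proved \eqref{eq:manin} with $\Delta(B)\ll B(\log B)^3$ and
\[c_{S,H}=\frac{\omega_\infty}{34560}\prod_p\Bigl(1-\frac1p\Bigr)^6\Bigl(1+\frac6p+\frac1{p^2}\Bigr),\]
where $\omega_\infty$ is the real density, recalled in Section~\ref{sec:geom}. Derenthal and Frei \cite{DF} obtained the leading term over imaginary quadratic fields. As noted there, $S$ is an equivariant compactification of a group $\mathbb G_a\rtimes\mathbb G_m$; such varieties are studied, under further hypotheses, in \cite{TT,Wan}.

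\begin{theorem}\label{thm:upper}
There is a monic polynomial $Q$ of degree $5$ such that \eqref{eq:manin} holds with $\Delta(B)\ll_\ep B^{11/13+\ep}$ for every $\ep>0$.
\end{theorem}

With this $Q$, the next result identifies the critical exponent as $4/5$. The constant $C>0$ in it is given by the Euler product \eqref{eq:C}.

\begin{theorem}\label{thm:true}
\begin{enumerate}
\item Unconditionally,
\[\limsup_{B\to\infty}\frac{\Delta(B)}{B^{4/5}}=+\infty,\qquad\liminf_{B\to\infty}\frac{\Delta(B)}{B^{4/5}}=-\infty,\]
and
\[(C+o(1))X^{13/5}\le\int_1^X\Delta(B)^2\dd B\ll_\ep X^{8/3+\ep}.\]
\item Assume the Riemann hypothesis. Then
\[\int_1^X\Delta(B)^2\dd B\sim CX^{13/5},\]
and $B^{-4/5}\Delta(B)$ has a limiting distribution, of mean $0$ and variance $13C/5$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:zeta}
The function $Z(s)$ is meromorphic for $\Re s>3/4$. It has a pole of order $6$ at $1$ and a double pole at $7/9$. At any other pole, $6s-4$ or $5s-3$ is a zero of $\zeta$. Under the Riemann hypothesis there are $c_1<0$ and $c_2\in\RR$ with
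\[\frac1X\int_1^X\Delta(B)\dd B=X^{7/9}(c_1\log X+c_2)+O_\ep(X^{3/4+\ep}).\]
\end{theorem}

Under the Riemann hypothesis, Theorem~\ref{thm:true} gives $|\Delta(B)|\le B^{4/5+\ep}$ outside a set of density zero. We do not prove this bound for all large $B$, even conditionally. Some hypothesis on zeros seems unavoidable in Theorem~\ref{thm:true}(2): a zero $\varrho$ with $\Re\varrho>4/5$ gives a pole of $Z$ at $(4+\varrho)/6$, to the right of $4/5$, unless another factor happens to cancel it. The zero-free half-plane $\Re s>7/8$ announced in \cite{OAI} does not exclude such zeros, and we make no use of it.

Section~\ref{sec:geom} describes three conic fibrations of $S$ and the real height. Section~\ref{sec:torsor} recalls the torsor parametrization of \cite{DT}. The main step is in Section~\ref{sec:sum}. After subtracting one correction for each fibration, we obtain square-root cancellation in mean square for the lattice point problem on the torsor. Gauss sums were used for a related purpose in \cite{BB1}, and our corrections play the role of the linear terms found in \cite{BB1,BB2}. Section~\ref{sec:zeta} proves Theorem~\ref{thm:zeta}. The pole at $7/9$ is analogous to the pole at $9/11$ found in \cite{BSD} for the toric cubic surface.

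What remains is a weighted divisor problem in six variables. Section~\ref{sec:div} bounds its error term, using results of Robert--Sargos \cite{RS} and Guth--Maynard \cite{GM}. Section~\ref{sec:osc} determines the oscillations. Our models there are work on asymmetric divisor problems \cite{Iv2,CTZ} and Heath-Brown's use of almost periodicity \cite{HB}. Section~\ref{sec:end} deduces Theorems~\ref{thm:upper} and~\ref{thm:true}.

We write $s=\sigma+it$, $e(x)=e^{2\pi ix}$, $\widehat g(\xi)=\int g(x)e(-\xi x)\dd x$, $\br x=\max(1,|x|)$ and $\zeta(s)=\chi(s)\zeta(1-s)$. The letters $\ep,\delta$ denote small positive constants, on which implied constants may depend.

\section{Geometric background}\label{sec:geom}

On $\So=\{x_1\ne0\}$ put $a=x_0/x_1$, $u=x_2/x_1$, $b=x_3/x_1$. Then
\[a+b+u^2=0,\qquad x_4/x_1=ab.\]
Both $(u,a)$ and $(u,b)$ identify $\So$ with $\mathbb A^2$, and they define the same area. The fibres of $u$, $a$ and $b$ are conics. The real height
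\[h=\max(\br a\br b,|u|)\]
is invariant under $u\mapsto-u$ and $a\leftrightarrow b$. Since $u^2\le2\max(|a|,|b|)$, we have $h\asymp\br a\br b\gg\br u^2$, and $h=|u|$ only on a bounded set.

Let $S^+$ be the half $a\ge b$ of $\So(\RR)$. There $|b|=a+u^2\ge\max(|a|,u^2/2)$. For $y\ge1$, the region $h\le y$ in $S^+$ is given by
\begin{equation}\label{eq:region}
\br a(a+u^2)\le y,\qquad|u|\le y.
\end{equation}
This forces $|a|\le y^{1/2}$ and $u^2\le2y/\br a$. So the area $\mathcal V(y)$ of $\{h\le y\}$ is $O(y^{3/4})$, and
\[I(s)=\iint h^{-s}\dd u\dd a\]
converges absolutely for $\sigma>3/4$. The density $\omega_\infty$ of \cite{DT} equals $I(1)$, as one sees by dehomogenizing their integral. The set where $h=1$ has positive area,
\[\mathcal V(1)=\int_{-1}^1(2-u^2)\dd u=10/3.\]
This set will be responsible for the oscillations of $\Delta$.

\begin{lemma}\label{lem:real}
Fix $\sigma_0\in(3/4,1)$ and let $\sigma_0\le\sigma\le2$. Let $x$ be one of the coordinates $u,a$, and let $K(x)$ be the integral of $h^{-s}$ over the other. Then $K$ is locally Lipschitz and, for some $\delta>0$,
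\begin{enumerate}
\item $|K(x)|+|s|^{-1}|K'(x)|\ll\br x^{-1-\delta}$;
\item $\widehat{K'}(\xi)\ll|s|^{1/2}$ uniformly in $\xi\in\RR$;
\item $I(s)=10/3+O(|s|^{-\delta})$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\int h^{-\sigma_0}\dd a\ll\br u^{2-4\sigma_0}$ and $\int h^{-\sigma_0}\dd u\ll\br a^{1/2-2\sigma_0}$. Also $\partial_a\log h\ll1$ everywhere, and $\partial_u\log h\ll1$ on $S^+$. For $x=u$ we differentiate $K(u)=2\int_{-u^2/2}^\infty h^{-s}\dd a$; the boundary term is $O(\br u^{1-4\sigma_0})$. This proves (1).

For (2) and (3), assume $|t|\ge1$. Fix $u$. Cut the $a$-line into intervals on which $h$ is one of $1,|u|,|a|,|b|,|ab|$, and on which $\br a$ and $\br b$ lie in dyadic ranges. In the last three cases $h=|a|^j|b|^k$, and $-\partial_a^2\log h=j/a^2+k/b^2$. The second derivative test gives, on such an interval,
\begin{equation}\label{eq:vdc}
\int h^{-s}g\,e(-\xi a)\dd a\ll|t|^{-1/2}\sup\frac{|g|\,h^{-\sigma_0}}{j/|a|+k/|b|}\qquad(g=1,\ j/a,\ k/b).
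\end{equation}
For $x=a$, summing over the intervals bounds $\int\partial_a(h^{-s})e(-\xi a)\dd a$ by $O(|t|^{1/2}\br u^{-2\sigma_0})$. This is integrable in $u$.

For $x=u$, we estimate $\int\partial_u(h^{-s})\dd a$ on $S^+$. By \eqref{eq:vdc}, the part with $h=|ab|$ gives
\[\ll|t|^{1/2}|u|\sum_{\text{intervals}}|a|^{1-\sigma_0}|b|^{-1-\sigma_0}\ll|t|^{1/2}\br u^{1-4\sigma_0}.\]
Where $h=|b|$ we have $|a|\le1$. The trivial estimate and exact integration give
\[\ll\br u^{1-2\sigma_0}\min(|t|\br u^{-2},1)\le|t|^{1/2}\br u^{-2\sigma_0}.\]
Both bounds are integrable. On the bounded set where $h=|u|$, apply the second derivative test in $u$ instead. This proves (2).

The same tests show that $1<h\le Y$ contributes $O(Y^{O(1)}|t|^{-1/2})$ to $I(s)$, while $h>Y$ contributes $O(Y^{3/4-\sigma_0})$. Taking $Y$ to be a small power of $|t|$ gives (3).
\end{proof}

\section{The universal torsor}\label{sec:torsor}

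Call $\ee\in\ZZ_{>0}^6$ \emph{admissible} if $(\eta_i,\eta_j)=1$ for all $i<j$ with $ij\notin\{12,13,14,35,46\}$. Sums over $\ee$ run over admissible vectors. Put
\begin{gather*}
(k_1,\dots,k_6)=(4,2,3,3,2,2),\qquad n=\prod\eta_i^{k_i},\\
q=\eta_1\eta_3\eta_4\eta_5\eta_6,\quad m=\eta_1^2\eta_2\eta_3\eta_4,\quad r_3=\eta_3\eta_5^2,\quad r_4=\eta_4\eta_6^2.
\end{gather*}
Then $\eta_2q^2=mr_3r_4$, $r_3r_4\le q^2$ and $qm=\prod\eta_i^{k_i-1}$. In our coordinates, \cite[Lemma 7]{DT} reads as follows.

\begin{lemma}\label{lem:torsor}
Let $\Lambda_\ee$ be the set of points at which $u,a,b$ have exact denominators $q,mr_4,mr_3$. Then $\So(\QQ)$ is the disjoint union of the $\Lambda_\ee$ with $\ee$ admissible, and $H=nh$ on $\Lambda_\ee$.
\end{lemma}

The numerators $\alpha_1,\alpha_2,\alpha_3$ of $u,a,b$ satisfy the torsor equation
\[\eta_2\alpha_1^2+r_3\alpha_2+r_4\alpha_3=0.\]
Suppose $(\alpha_1,q)=1$. The equation then gives $(\alpha_2,r_4)=(\alpha_3,r_3)=1$, so only $(\alpha_2\alpha_3,m)=1$ remains to be imposed. A prime dividing $\eta_2$ divides both of $\alpha_2,\alpha_3$ or neither. A prime dividing $\eta_1$ but not $\eta_2\eta_3\eta_4$ cannot divide both. Therefore
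\begin{equation}\label{eq:moebius}
\mathbf 1_{\Lambda_\ee}=\sum_{\mathbf d}\mu(d_1)\mu(d_2)\mu(d_3)\mathbf 1_{\Lambda_{\ee,\mathbf d}},
\end{equation}
where $d_1\mid q$, $d_2d_3\mid m$ and $(d_2,d_3\eta_4)=(d_3,\eta_2\eta_3)=1$, and where $\Lambda_{\ee,\mathbf d}$ comes from all solutions with $d_i\mid\alpha_i$. There are $O(n^\ep)$ terms. Set
\[U=q/d_1,\qquad A=m/(d_2d_3),\qquad R=d_3r_4,\qquad R'=d_2r_3.\]
As $(R,R')=1$, we can solve $cR'\equiv-\eta_2d_1^2\pmod R$ and $c'R\equiv-\eta_2d_1^2\pmod{R'}$. Then $\Lambda_{\ee,\mathbf d}$ consists of the points with $u=z/U$, $z\in\ZZ$, that satisfy the equivalent conditions
\begin{equation}\label{eq:lattice}
Aa\equiv cz^2/R\pmod1,\qquad Ab\equiv c'z^2/R'\pmod1.
\end{equation}
Since $(c,R)\le d_1^2$ and $(c',R')\le d_1^2d_2$, we have
\begin{equation}\label{eq:sizes}
\begin{gathered}
AU\le mq,\qquad AR\le mr_4,\qquad AR'\le mr_3,\\
U^2(c,R)/R\le q^2/r_4\le mr_3,\qquad U^2(c',R')/R'\le q^2/r_3\le mr_4.
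\end{gathered}
\end{equation}

Let $\Lambda$ be $\Lambda_\ee$ or $\Lambda_{\ee,\mathbf d}$, and let $\NN(y)$ count its points with $h\le y$. The set $\Lambda$ meets each fibre of $u$ in a periodic set of values of $a$, and each fibre of $a$ or $b$ in a periodic set of values of $u$. For $x\in\{u,a,b\}$ put
\[\NN^x(y)=\sum_{\text{fibres of }x}(\text{density of $\Lambda$ in the fibre})\cdot(\text{length of $\{h\le y\}$ in the fibre}).\]
Let $\NN^0(y)$ be $\mathcal V(y)$ times the density of $\Lambda$ in the plane. All these quantities are linear in $\mathbf 1_\Lambda$. For $\Lambda_\ee$ we attach the subscript $\ee$. By \eqref{eq:moebius}, $\Lambda_\ee$ has density $m\vartheta(\ee)$ in each fibre where $u$ has denominator $q$, and density $\varphi(q)m\vartheta(\ee)$ in the plane, where
\[\vartheta(\ee)=\prod_{p\mid\eta_2\eta_3\eta_4}\Bigl(1-\frac1p\Bigr)\prod_{p\mid\eta_1,\ p\nmid\eta_2\eta_3\eta_4}\Bigl(1-\frac2p\Bigr).\]
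Lemma~\ref{lem:torsor} says that $N(B)=\sum_\ee\NN_\ee(B/n)$. We define $N^x(B)=\sum_\ee\NN^x_\ee(B/n)$ for $x\in\{0,u,a,b\}$.

\section{Summations}\label{sec:sum}

For a function $g$ of polynomial growth on $[1,\infty)$ put
\[\widetilde g(s)=\int_1^\infty g(B)B^{-s-1}\dd B,\qquad\|g\|_{(\sigma)}^2=\int_1^\infty|g(B)|^2B^{-2\sigma-1}\dd B.\]
We use Plancherel's theorem in the following form. If $\widetilde g$ continues holomorphically to $\Re s\ge\sigma$ with polynomial growth, and is square-integrable on $\Re s=\sigma$, then $\|g\|_{(\sigma)}<\infty$. To see this, convolve $g$ with a Gaussian in $\log B$, which multiplies $\widetilde g$ by $e^{s^2/T^2}$. Then move the line of Mellin inversion and let $T\to\infty$.

Our aim is to replace $N$ by $N^0$.

\begin{prop}\label{prop:red}
There is a constant $c_0$ such that $N(B)=N^0(B)+c_0B+\R(B)$, with $\|\R\|_{(\sigma)}<\infty$ for all $\sigma>3/4$. In particular $\int_1^X\R(B)^2\dd B\ll X^{5/2+\ep}$.
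\end{prop}

For any integer $c$, the Gauss sum $\gs(j,l)=\sum_{z\bmod R}e((lz-jcz^2)/R)$ vanishes unless $(jc,R)\mid l$, and $|\gs(j,l)|^2\le2R\,(jc,R)$. Hence, for $L>0$ and $J\ge1$,
\begin{equation}\label{eq:gauss}
\sum_{0<|l|\le L}|\gs(j,l)|^2\le4RL,\qquad\sum_{0<|j|\le J}\frac{|\gs(j,0)|}{|j|R}\ll(JR)^\ep\sqrt{\frac{(c,R)}R}.
\end{equation}

\begin{lemma}\label{lem:disc}
Let $\mathcal D_\ee=\NN_\ee-\NN^u_\ee-\NN^a_\ee-\NN^b_\ee+2\NN^0_\ee$. For $Y\ge1$,
\[\frac1Y\int_Y^{2Y}\mathcal D_\ee(y)^2\dd y\ll(nY)^\ep\,qm\,Y^{3/2}.\]
\end{lemma}

\begin{proof}
It suffices to treat one set $\Lambda_{\ee,\mathbf d}$. Write $\mathbb E$ for the average over $y\in[Y,2Y]$, and let $\lap$ hide a factor $(nY)^\ep$.

\emph{Reduction to arcs.} Apart from segments on $|u|=y$, the boundary of $\{h\le y\}$ consists, by \eqref{eq:region}, of the three arcs
\[\br a(a+u^2)=y,\quad0\le u\le y,\qquad a\in[-\sqrt y,-1],\ [-1,1]\ \text{or}\ [1,\sqrt y],\]
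and their images under the symmetries of $h$. Each is a graph $a=\phi_y(u)$ over a possibly empty interval $I_y$, along which $a$ and $b$ are monotone. With $\psi(x)=x-\lfloor x\rfloor-1/2$, attach to an arc the quantities
\[\Sigma=\sum_{z/U\in I_y}\psi\Bigl(A\phi_y\Bigl(\frac zU\Bigr)-\frac{cz^2}R\Bigr),\qquad M=\frac UR\sum_{z\bmod R}\int_{I_y}\psi\Bigl(A\phi_y(u)-\frac{cz^2}R\Bigr)\dd u.\]
Define $\Sigma',M'$ in the same way from $b,c',R'$. Outside a countable set of $y$ we have $\Sigma'=-\Sigma$. Counting the solutions of \eqref{eq:lattice} for fixed $u$ gives
\[\NN-\NN^u=\sum\pm\Sigma+O(1),\quad\NN^a-\NN^0=\sum\pm M,\quad\NN^b-\NN^0=-\sum\pm M'.\]
The sums run over the arcs, with the same signs in each. So we must bound $\mathbb E|\Sigma-M+M'|^2$ for each family of arcs. The inequalities of Koksma and Erd\H os--Tur\'an, with \eqref{eq:gauss} and \eqref{eq:sizes}, give
\begin{equation}\label{eq:M}
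|M|^2\lap Ymr_3,\qquad|M'|^2\lap Ymr_4.
\end{equation}

\emph{One family of arcs.} Suppose that $|u|\le W$, $|a|\le V$ and $|\partial_u\log h|\le\beta$ on the arcs, where $1\le V,W,\beta\ll Y$. We claim that
\begin{equation}\label{eq:arc}
\mathbb E|\Sigma-M|^2\lap AVW(U+\beta R).
\end{equation}
Put $P=R/U$. If $g\ge0$ has period $\tau$ and mean $\bar g$, and $\omega\ge0$ is monotone on an interval, then $\int g\omega\le\bar g\,(\int\omega+\tau\sup\omega)$ on that interval. On our family, $h$ is a single polynomial, $h=y$, and $\partial_ah\ll Y$. Changing variables from $y$ to $a$, or to $u$, we find
\begin{equation}\label{eq:average}
\begin{aligned}
\mathbb E\,g(a)&\ll\bar g&&\text{for fixed $u$, if $g$ has period $1/A$},\\
\mathbb E\,g(u)&\ll(1+\beta P)\bar g&&\text{for fixed $a$, if $g$ has period $P$}.
\end{aligned}
\end{equation}
Here $(u,a)$ lies on the arc with parameter $y$, and values of $y$ with no such point contribute $0$. The second bound is needed only when the $\phi_y$ are not constant.

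Replace $\psi(x)$ by $-\sum_{0<|j|\le J}e(jx)/(2\pi ij)$, with $J=\lceil UW\rceil^2$. The difference has mean square $O(1/J)$. By \eqref{eq:average} and Minkowski's inequality, $\Sigma$ and $M$ change by $O(1)$ in mean square. Poisson summation modulo $R$ turns the new $\Sigma-M$ into
\[-\sum_{0<|j|\le J}\sum_{l\ne0}\frac{\gs(j,l)}{2\pi ijP}\int_{I_y}e\bigl(jA\phi_y(u)-lu/P\bigr)\dd u+O(1),\]
where $l$ is summed symmetrically. Let $\lambda=AVP/W$, and integrate by parts when $|l|>\lambda|j|$. Up to endpoint terms, we obtain minus the integral of $\Theta_1\dd u+\Theta_2\dd a$ along the arc, where
\[\Theta_1=\sum_j\sum_{0<|l|\le\lambda|j|}\frac{\gs(j,l)}{2\pi ijP}e\Bigl(jAa-\frac{lu}P\Bigr),\quad\Theta_2=\sum_j\sum_{|l|>\lambda|j|}\frac{A\gs(j,l)}{2\pi il}e\Bigl(jAa-\frac{lu}P\Bigr).\]
The series in $l$ converge boundedly, being finite combinations of tails of the Fourier series of $\psi$.

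An endpoint term is $\ll\sum_j|j|^{-1}\bigl|\sum_{|l|>\lambda|j|}\gs(j,l)e(l\theta)/l\bigr|$ for some real $\theta$. In the inner sum, the terms with $|l|\le R^2$ give $\lap R^{1/2}$, by \eqref{eq:gauss}. On opening the Gauss sum, the others give
\[\ll\sum_{z\bmod R}\min\bigl(1,R^{-2}\|\theta+z/R\|^{-1}\bigr)\ll1.\]
The square of an endpoint term is thus $\lap R$, which is acceptable.

By Parseval's identity and \eqref{eq:gauss}, the means of $|\Theta_1|^2$ and $|\Theta_2|^2$ over a period rectangle are $\lap R\lambda/P^2$ and $\lap A^2R/\lambda$. Cauchy's inequality and \eqref{eq:average} now give
\begin{align*}
\mathbb E\Bigl|\int\Theta_1\dd u\Bigr|^2&\lap W(W+P)R\lambda/P^2=AV(UW+R),\\
\mathbb E\Bigl|\int\Theta_2\dd a\Bigr|^2&\lap V^2(1+\beta P)A^2R/\lambda=AVW(U+\beta R).
\end{align*}
This proves \eqref{eq:arc}. The same proof applies to $\Sigma'-M'$ in the coordinates $(u,b)$.

\emph{Choice of coordinates.} The bounds \eqref{eq:sizes} are symmetric, so we may suppose that the arcs lie in $S^+$. In the coordinates $(u,a)$ we can take $V,W\ll Y^{1/2}$ and $\beta\ll1$. In the coordinates $(u,b)$ we can take $V\ll Y$ and $W,\beta\ll Y^{1/2}$. Since $\Sigma-M+M'=-(\Sigma'-M')-M$, the bounds \eqref{eq:M} and \eqref{eq:arc} yield
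\[\mathbb E|\Sigma-M+M'|^2\lap mqY^{3/2}+m\min(r_4Y,r_3Y^2).\]
The minimum is at most $(r_3r_4)^{1/2}Y^{3/2}\le qY^{3/2}$.
\end{proof}

Next we sum the three corrections over $\ee$.

\begin{lemma}\label{lem:conics}
For $x\in\{u,a,b\}$, the Mellin transform of $N^x-N^0$ is $\zeta(2s-1)Z_x(s)/s$, with $Z_x$ holomorphic for $\sigma>3/4$. For each $\sigma_0>3/4$ there is $\delta>0$ with $Z_x(s)\ll|s|^{1/2-\delta}$ for $\sigma_0\le\sigma\le2$.
\end{lemma}

\begin{proof}
Let $K$ be as in Lemma~\ref{lem:real}. For any integers $c$ and $A,R\ge1$, Poisson summation gives
\[D:=\frac1R\sum_{z\bmod R}\ \sum_{Ax\equiv cz^2/R\ (1)}K(x)-A\int K=\sum_{j\ne0}\frac{\gs(-j,0)}{2\pi ijR}\widehat{K'}(jA).\]
Bessel's inequality for the periodization of $K'$ gives $\sum_j|\widehat{K'}(j)|^2\ll|s|^2$. So the terms with $|j|>(|s|R)^2$ contribute $O(1/R)$. For the others we use Lemma~\ref{lem:real}(2) and \eqref{eq:gauss}, obtaining $D\ll(|s|R)^\ep|s|^{1/2}((c,R)/R)^{1/2}$. Interpolating with the trivial bound $D\ll A$, we find for each $\ep$ a $\delta>0$ with
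\begin{equation}\label{eq:fibre}
D\ll(AR)^\ep|s|^{1/2-\delta}\bigl((c,R)/R\bigr)^{1/2}.
\end{equation}

For $x=u$, $s$ times the Mellin transform equals
\[\sum_\ee\frac{m\vartheta(\ee)}{n^s}\Bigl(\sum_{(\alpha,q)=1}K(\alpha/q)-\varphi(q)\int K\Bigr).\]
The bracket is independent of $\eta_2$. It is $\ll q^\ep|s|^{1/2-\delta}$ by M\"obius inversion and \eqref{eq:fibre} with $R=1$. The sum $\sum_{\eta_2}\vartheta(\ee)\eta_2^{1-2s}$ is $\zeta(2s-1)/\zeta(2s)$ times a product, over $p\mid q$, of bounded holomorphic factors. The sum over the other variables is therefore majorized by
\[\sum q^\ep\,\eta_1^{2-4\sigma}(\eta_3\eta_4)^{1-3\sigma}(\eta_5\eta_6)^{-2\sigma},\]
which converges for small $\ep$.

For $x=a$, let $\ee'$ be $\ee$ with $\eta_5$ replaced by $1$. The denominator of $a$ is the same for both. The density in a fibre of $a$ is the product of the $p$-adic volumes of the permitted $u$. At $p\mid\eta_5$, for both $\ee$ and $\ee'$, the conditions on $u$ and $a$ imply the condition on $b$. At other primes the conditions coincide. Hence
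\[\NN^a_\ee-\NN^0_\ee=\frac{\varphi(\eta_3\eta_5)}{\varphi(\eta_3)}\bigl(\NN^a_{\ee'}-\NN^0_{\ee'}\bigr).\]
Summing over $\eta_5$ against $\eta_5^{-2s}$ again gives $\zeta(2s-1)/\zeta(2s)$, times bounded holomorphic factors at the primes dividing the other $\eta_i$. When $\eta_5=1$, \eqref{eq:moebius}, \eqref{eq:fibre} and \eqref{eq:sizes} bound $s$ times the transform of $\NN_\ee^a-\NN_\ee^0$ by $O(n^\ep|s|^{1/2-\delta}qr_4^{-1/2})$. The resulting majorant
\[\sum n^\ep(\eta_2\eta_6)^{-2\sigma}\eta_1^{1-4\sigma}\eta_3^{1-3\sigma}\eta_4^{1/2-3\sigma}\]
converges. Finally, $N^b=N^a$ by symmetry.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:red}]
We have $N-N^0=\sum_{x\in\{u,a,b\}}(N^x-N^0)+\sum_\ee\mathcal D_\ee(B/n)$. Let $3/4<\sigma<1$. By Lemma~\ref{lem:disc}, the norm of the second sum is at most
\[\sum_\ee n^{-\sigma}\|\mathcal D_\ee\|_{(\sigma)}\ll\sum_\ee\prod_i\eta_i^{(k_i-1)/2-k_i\sigma+\ep}<\infty.\]
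By Lemma~\ref{lem:conics}, the transform of the first sum has at most a simple pole at $1$; let $c_0$ be the residue. The transform is square-integrable on $\Re s=\sigma$, because $\int_T^{2T}|\zeta(2s-1)|^2\dd t\ll T$. Subtract $c_0B$ and apply Plancherel's theorem.
\end{proof}

\section{The height zeta function}\label{sec:zeta}

Put $F(s)=\sum_\ee\varphi(q)m\vartheta(\ee)n^{-s}$. Then $s\widetilde{N^0}(s)=F(s)I(s)$, so
\begin{equation}\label{eq:Z}
Z(s)=F(s)I(s)+\frac{c_0s}{s-1}+s\widetilde\R(s).
\end{equation}
By Proposition~\ref{prop:red}, $\widetilde\R$ is holomorphic for $\sigma>3/4$.

\begin{lemma}\label{lem:euler}
With $E(s)=\zeta(4s-3)\zeta(3s-2)^2\zeta(2s-1)^3$, we have
\[F(s)=E(s)\frac{\zeta(9s-6)^2}{\zeta(6s-4)^3\zeta(5s-3)^4}G(s).\]
Here $G$ is an Euler product whose Dirichlet series converges absolutely for $\sigma>3/4$, and $G(\sigma)>0$ there.
\end{lemma}

\begin{proof}
Let $x=p^{3-4s}$, $y=p^{2-3s}$, $z=p^{1-2s}$, and write $x^*=x/(1-x)$, and similarly $y^*,z^*$. Running through the admissible sets of $\eta_i$ divisible by $p$ gives
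\[F_p=1+\Bigl(1-\frac1p\Bigr)\Bigl(\Bigl(1-\frac2p\Bigr)x^*+3z^*\Bigr)+\Bigl(1-\frac1p\Bigr)^2(2y^*+x^*z^*+2x^*y^*+2y^*z^*).\]
Expanding, we obtain the polynomial
\[(1-x)(1-y)^2(1-z)^3F_p=1-y^2-2xz-4yz+2xyz+\cdots.\]
Each omitted monomial is divisible by $y^2z$, $z^2$, $x/p$, $y/p$ or $z/p$. Now $y^2=xz=p^{4-6s}$, $yz=p^{3-5s}$ and $xyz=p^{6-9s}$. So for $3/4<\sigma\le1$, the absolute values of the nonconstant terms of $G_p$ have sum $O(p^{2-4\sigma})$. Positivity follows from $F_p(\sigma)>0$.
\end{proof}

Since $F_p(1)=1+6/p+1/p^2$, $I(1)=\omega_\infty$ and $5!\prod k_i=34560$, the formula
\[c_{S,H}BQ(\log B)=\Res_{s=1}Z(s)B^s/s\]
defines a monic polynomial $Q$ of degree $5$. For this $Q$,
\begin{equation}\label{eq:Delta}
\Delta=\Delta_0+\R,\qquad\Delta_0(B)=N^0(B)-\Res_{s=1}F(s)I(s)B^s/s.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:zeta}]
The continuation and the possible poles follow from \eqref{eq:Z} and Lemma~\ref{lem:euler}. As $\zeta<0$ on $(0,1)$, the coefficient of $(s-7/9)^{-2}$ is
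\[\frac{\zeta(1/9)\zeta(1/3)^2\zeta(5/9)^3}{81\,\zeta(2/3)^3\zeta(8/9)^4}\,G(7/9)I(7/9)<0.\]
The Riemann hypothesis implies $\zeta(s)^{\pm1}\ll|t|^\ep$ for $\sigma\ge1/2+\ep$, $|t|\ge1$. By the functional equation, $F(s)\ll|t|^{1-\delta}$ for $\sigma\ge3/4+\ep$, $|t|\ge1$. We may therefore move the line in
\[\frac1X\int_1^XN^0(B)\dd B=\frac1{2\pi i}\int_{(2)}F(s)I(s)\frac{X^s\dd s}{s(s+1)}\]
to $\sigma=3/4+\ep$, passing only the poles at $1$ and $7/9$. The mean of $\R$ is $O(X^{3/4+\ep})$ by Cauchy's inequality.
\end{proof}

\section{A divisor problem}\label{sec:div}

Let $\EE(x)$ be the summatory function of the coefficients of $E(s)=\prod_i\zeta(1+k_i(s-1))$.

\begin{prop}\label{prop:div}
We have $\EE(x)=\Res_{s=1}E(s)x^s/s+O(x^{11/13+\ep})$ for $x>0$.
\end{prop}

In this section $\lap$ hides a factor $T^{O(\ep)}$, and relations between exponents of $T$ hold up to $O(\ep)$. \emph{Negligible} means $O(T^{-j})$ for every $j$. We use the following results, in which lengths are $T^{O(1)}$ and coefficients are $\lap1$.

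\begin{itemize}
\item[(a)] For $T\ge2$ we have Weyl's bound $\zeta(\sigma+iT)\lap T^{1/6}$ if $\sigma\ge1/2$, and Heath-Brown's bound $\int_1^T|\zeta(\sigma+it)|^8\dd t\lap T$ if $\sigma\ge5/8$ \cite[Chapters 7, 8]{Iv}.
\item[(b)] Suppose $|\sum_{n\asymp L}a_nn^{it}|\ge V$ at $J$ one-separated points of $[0,T]$. The mean value theorem gives $J\lap(T+L)LV^{-2}$. By \cite[Theorem 1.1]{GM},
\[J\lap L^2V^{-2}+L^{18/5}V^{-4}+TL^{12/5}V^{-4}.\]
\item[(c)] For fixed $\alpha\beta\ne0$, the inequality $|(m/m')^\alpha-(l/l')^\beta|\ll1/T$ has $\lap ML(1+ML/T)$ solutions with $m,m'\asymp M$ and $l,l'\asymp L$ \cite[Lemma 1]{FI}. Consequently
\[\frac1T\int_0^T\Bigl|\sum_{m\asymp M}a_mm^{i\alpha t}\sum_{l\asymp L}b_ll^{i\beta t}\Bigr|^2\dd t\lap ML(1+ML/T).\]
\item[(d)] For fixed $\alpha\ne0,1$, the inequality $|m_1^\alpha+m_2^\alpha-m_3^\alpha-m_4^\alpha|\le M^\alpha/T$ has $\lap M^2+M^4/T$ solutions with $m_i\asymp M$ \cite[Theorem 2]{RS}.
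\item[(e)] The double large sieve \cite{BI}: for finite families of real numbers $\xi_i,\theta_j\ll1$,
\[\Bigl|\sum_{i,j}a_ib_je(T\xi_i\theta_j)\Bigr|^2\lap T\,\#\{|\xi_i-\xi_{i'}|\le1/T\}\,\#\{|\theta_j-\theta_{j'}|\le1/T\}.\]
\end{itemize}

A \emph{weight} is a smooth function $w$, supported in a fixed compact subset of $(0,\infty)$, with $w^{(j)}\ll_jT^{O((j+1)\ep)}$. A \emph{zeta sum of length} $T^y$ is a function
\[P(t)=\sum_nw(n/T^y)n^{-1/2-ikt},\qquad k\in\{2,3,4\},\quad t\asymp T.\]
Mellin inversion expresses $P$ as an average of values of $\zeta$. Inserting the functional equation gives the standard reflection principle. Up to a negligible error, $P$ is a superposition, of total mass $\lap1$, of functions
\[\chi(\tfrac12+ikt+i\tau)\overline{P^*(t)},\qquad|\tau|\lap1,\]
where $P^*$ is a zeta sum of length $T^{1-y}$. To \emph{reflect} $P$ is to replace it by one of these functions.

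\begin{lemma}\label{lem:large}
Let $P$ be a zeta sum of length $T^z$, $0\le z\le1/2$. Suppose that $|P|\ge T^v$ at $T^\rho$ one-separated points $t\asymp T$, where $0\le\rho\le3/4$. Put
\[\mu_0=\min\Bigl(\frac{1-\rho}4,\frac16\Bigr),\qquad\mu_1=\frac14\Bigl(\frac{23}{26}-\rho-2\mu_0\Bigr).\]
Then $v\le\mu_0$ and $v\le\mu_1+5z/26$.
\end{lemma}

\begin{proof}
The mean value theorem for $P^j$ gives $2jv+\rho\le\max(1,jz)$. Mellin inversion and (a) give $v\le1/6$ and $8v+\rho\le1+z$. Taking $j=2$, we get $v\le\mu_0$.

Since $\mu_1\ge5/52-\rho/8$, the second assertion holds whenever
\begin{equation}\label{eq:eight}
8v+\rho\le(10+20z)/13.
\end{equation}
For $z\le1/128$ this follows from the trivial bound $v\le z/2$. For $1/128\le z\le1/5$, take $j=\lfloor1/z\rfloor\ge4/(5z)$ to get
\[8v+\rho\le\rho+5z(1-\rho)\le3/4+5z/4,\]
which suffices. For $1/5\le z\le5/16$ take $j=4$. For $z\ge3/7$ use $8v+\rho\le1+z$.

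Let $5/16\le z\le3/7$. The Guth--Maynard bound for $P^2$ gives
\[8v+\rho\le\max(16z/5,\,1+4z/5)\qquad\text{or}\qquad4v+\rho\le2z.\]
The first alternative implies \eqref{eq:eight}. In the second, using $\mu_0\le1/6$,
\[v-\frac{5z}{26}\le\frac{4z}{13}-\frac\rho4\le\frac{12}{91}-\frac\rho4<\frac{43}{312}-\frac\rho4\le\mu_1.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:div}]
We may assume $x$ large. Let $T_0\asymp x^{2/13}$, and let $\omega\ge0$ be smooth, supported in $[-1,1]$, with integral $1$. As $\EE$ is increasing, it suffices to prove the formula for
\[\int\EE(xe^{v/T_0})\omega(v)\dd v=\frac1{2\pi i}\int_{(2)}E(s)\Bigl(\int\omega(v)e^{vs/T_0}\dd v\Bigr)\frac{x^s}s\dd s.\]
The smoothing changes the residue at $1$ by $O(x^{1+\ep}/T_0)$. Move the line to $\sigma=11/13$. The ranges $|t|\le x^\ep$ and $|t|\ge T_0^{1+\ep}$ are acceptable. Split the rest smoothly into ranges $|t|\asymp T$, and take $t>0$ by symmetry.

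Up to a negligible error, each of the six zeta factors is a sum of $O(\log T)$ smooth dyadic sums, of lengths $T^{y_i}$ with $0\le y_i\le1$. Integration by parts shows that a product of six such sums contributes negligibly unless $T^{\sum k_iy_i}\asymp x$. In that case $\sum k_iy_i\ge13/2$, and the contribution is $\ll xT^{-\sum y_i/2}|\JJ|$, where
\[\JJ=\frac1T\int w(t/T)x^{it}\prod_{i=1}^6P_i(t)\dd t\]
and $P_i$ is a zeta sum of length $T^{y_i}$ with $k=k_i$. We must show that $\JJ\lap T^\Gamma$, where
\[\Gamma=\sum_i\Bigl(\frac12-\frac{2k_i}{13}\Bigr)y_i=\frac{-3y_1+y_3+y_4+5(y_2+y_5+y_6)}{26}.\]
Put $z_i=\min(y_i,1-y_i)$ and $\ell=1-y_1+y_2+y_5+y_6$. Then
\begin{equation}\label{eq:Gamma}
\Gamma=\frac1{78}\sum k_iy_i+\frac{\ell-1}6\ge\frac{2\ell-1}{12}.
\end{equation}

\emph{Case 1: $\ell\le1/2$.} We adapt the argument of \cite{RS}. Suppose $z_3\ge z_4$. Reflect $P_1$, and those of $P_3,P_4$ with $y_i>1/2$. Let $k\in\{4,7,10\}$ be the sum of the $k_i$ of the reflected factors. Expand the six sums, with variables $n_i$. By Stirling's formula, each term contains an integral
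\[\int w_1(t/T)\exp\bigl(ikt(1+\log(t_0/t))\bigr)\dd t,\qquad t_0=\mathrm{const}\cdot\Bigl(x\prod n_i^{\pm k_i}\Bigr)^{1/k}.\]
Here $w_1$ is a weight, and the plus signs belong to the reflected factors. By stationary phase, this is $T^{1/2}w_2(t_0/T)e^{ikt_0}$ up to a negligible error, with another weight $w_2$. We may thus assume $t_0\asymp T$ and remove $w_2$ by Mellin inversion.

Treat $n_2n_5n_6$ as one variable. With $M=T^{z_3}$, $L=T^{\ell+z_4}$ and $\alpha=\pm3/k$, we obtain
\[\JJ\lap(TLM)^{-1/2}|\mathcal S|,\qquad\mathcal S=\sum_\xi\sum_{n_3\asymp M}a_\xi b_{n_3}e\bigl(T\xi(n_3/M)^\alpha\bigr),\]
for some coefficients $\lap1$. The numbers $\xi\asymp1$ are indexed by the $\lap L$ triples $(n_1,n_2n_5n_6,n_4)$.

The number of pairs with $|\xi-\xi'|\le1/T$ is $\ll T^{-1}\int_0^T|\sum_\xi\xi^{it}|^2\dd t$. The sum here is a product of three sums. Separate the sum over $n_4$ by Cauchy's inequality. Apply the mean value theorem to its square, and (c) to the squares of the other two. As $2z_4\le1$ and $2\ell\le1$, the number of pairs is $\lap L$. Cauchy's inequality in $\xi$, followed by (e) and (d), now gives $|\mathcal S|^4\lap L^2\cdot T\cdot L\cdot M^2$. Hence
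\[\JJ\lap(L/T)^{1/4}\le T^{(2\ell-1)/8}\le T^\Gamma.\]

\emph{Case 2: $1/2\le\ell\le5/4$.} By reflection and the mean value theorem, $P_3$ and $P_4$ have fourth power means $\lap1$. Reflect $P_1$ and apply (c) to $P_1\cdot P_2P_5P_6$. H\"older's inequality gives $\JJ\lap T^{\max(0,\ell-1)/2}$, which suffices by \eqref{eq:Gamma}.

\emph{Case 3: $\ell\ge5/4$.} Reflect so that $P_i$ has length $T^{z_i}$. Sort the unit intervals in $t\asymp T$ by the dyadic sizes $T^{v_i}$ of $\max(1,\sup|P_i|)$. A class of $T^\rho$ intervals contributes $\lap T^{\rho-1+\sum v_i}$. We always have $v_i\le(1-\rho)/4$. So if $\rho\ge3/4$, the exponent is at most $1/8\le\Gamma$. If $\rho\le3/4$, convex combinations of the two bounds in Lemma~\ref{lem:large} give
\begin{align*}
v_1&\le\tfrac25\mu_0+\tfrac35\mu_1+\tfrac3{26}(1-y_1),\\
v_i&\le\tfrac45\mu_0+\tfrac15\mu_1+\tfrac1{26}y_i&&(i=3,4),\\
v_i&\le\mu_1+\tfrac5{26}y_i&&(i=2,5,6).
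\end{align*}
Thus $\sum v_i\le2\mu_0+4\mu_1+3/26+\Gamma=1-\rho+\Gamma$, as required.
\end{proof}

\section{Oscillations}\label{sec:osc}

Near $\sigma=4/5$, three of the factors of $E$ are evaluated to the left of the critical line. We apply the functional equation to them, and put
\[\Phi(s)=\zeta(4-4s)\zeta(3-3s)^2\zeta(2s-1)^3\frac{F(s)}{E(s)},\quad\kappa=\frac{10}{4^{2/5}3^{3/5}},\quad\kappa_0=\frac{2^{3/5}\sqrt{10}}{3^{4/5}\pi}.\]
From $\chi(s)=(t/2\pi)^{1/2-s}e^{i(t+\pi/4)}(1+O(1/t))$, valid for $t\ge1$ in vertical strips, we get
\begin{equation}\label{eq:stirling}
\frac{10}3\cdot\frac{F(s)}s=5\kappa_0\kappa^{10s-8}\chi(10s-7)\Phi(s)\bigl(1+O(1/|t|)\bigr)\qquad(|t|\ge1).
\end{equation}

Let $\Phi_p$ be the product of the Euler factors at $p$ of the constituents of $\Phi$. On $\sigma=4/5$ it is a Laurent series $\sum_j\gamma_p(j)\theta^j$ in $\theta=p^{s-4/5}$, with real coefficients. By Lemma~\ref{lem:euler} and its proof,
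\begin{equation}\label{eq:Phip}
\Phi_p=1+\frac{2\theta^3+3\theta^{-2}}{p^{3/5}}+\frac{\theta^4-3\theta^{-6}}{p^{4/5}}-\frac{4\theta^{-5}}p+\cdots,
\end{equation}
where the absolute values of the omitted terms have sum $O(p^{-6/5})$. For rational $r>0$ let $\gamma(r)=\prod_p\gamma_p(v_p(r))$, and let $\gamma(r)=0$ for irrational $r$.

Thus $\gamma(r)$ is the coefficient of $r^{s-4/5}$ in the formal product of the Dirichlet series making up $\Phi$. Let $\gamma^+(r)$ be the corresponding sum of absolute values. By \eqref{eq:Phip}, it is finite and $\sum_r\gamma^+(r)^2<\infty$. Define
\begin{equation}\label{eq:C}
C=\frac5{26}\kappa_0^2\sum_r\gamma(r)^2=\frac5{26}\kappa_0^2\prod_p\sum_{j\in\ZZ}\gamma_p(j)^2.
\end{equation}
Each factor is positive and equals $1+O(p^{-6/5})$, so $0<C<\infty$.

We study the normalized error term
\[f(x)=x^{-8}\Delta(x^{10}).\]
Its Fourier coefficients can be computed unconditionally.

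\begin{lemma}\label{lem:bohr}
Let $r>0$ be real, $\lambda=\kappa r^{1/10}$ and $w\in C_c^\infty(0,\infty)$. Then
\[\lim_{X\to\infty}\frac1X\int f(x)e(-\lambda x)w(x/X)\dd x=\frac{\kappa_0}2\gamma(r)\int w.\]
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:red}, we may replace $\Delta$ by $\Delta_0$. Mellin inversion turns the average into
\[\frac1{2\pi i}\int_{(\sigma)}\frac{F(s)I(s)}sJ(s)\dd s,\qquad J(s)=\frac1X\int x^{10s-8}e(-\lambda x)w(x/X)\dd x,\]
where we take $\sigma=5/6+1/\log X$. Outside a range $t\asymp X$, $J(s)$ is smaller than any power of $1/(X+|t|)$. Inside it, stationary phase gives
\[\chi(10s-7)J(s)=\frac{\lambda^{7-10s}}X\Bigl(w\Bigl(\frac{5t}{\pi\lambda X}\Bigr)+O(1/X)\Bigr).\]
Write $\|\cdot\|_p$ for the normalized $L^p$ norm on $t\asymp X$. By the classical fourth moment, by (a), and by Lemma~\ref{lem:euler},
\[\|\zeta(3-3s)\|_4,\quad\|\zeta(4-4s)\|_8,\quad\|\zeta(2s-1)\|_8,\quad\|F/E\|_\infty\ \ll X^\ep.\]
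Hence $\|\Phi\|_1\ll X^\ep$. In view of \eqref{eq:stirling} and Lemma~\ref{lem:real}(3), it remains to show that, with $T=\pi\lambda X/5$,
\begin{equation}\label{eq:mean}
\frac1T\int\Phi(s)r^{4/5-s}w(t/T)\dd t\longrightarrow\gamma(r)\int w.
\end{equation}

Let $L=X^\delta$, with $\delta$ small. In the identity
\begin{equation}\label{eq:smooth}
\sum_nn^{-z}e^{-n/L}=\frac1{2\pi i}\int_{(2)}\zeta(z+v)\Gamma(v)L^v\dd v,
\end{equation}
move the line to $\Re(z+v)=5/8$. This shows that $\zeta(4-4s)$ and $\zeta(2s-1)$ are within $O(X^\ep L^{-1/24})$, in $\|\cdot\|_8$, of such sums, which we may cut off at $n\le L^2$. Replacing these four factors changes $\Phi$ by $o(1)$ in $\|\cdot\|_1$. The product of the four sums is $O(L^2)$.

Next cut off the series for $\zeta^{-3}$, evaluated at $6s-4$, after $L^6$ terms. By the Montgomery--Vaughan mean value theorem, the error is $O(X^\ep L^{-3})$ in $\|\cdot\|_2$. The other constituents of $F/E$ converge absolutely for $\sigma>4/5$. Cutting them off at $L^{100}$ costs $O(L^{-3})$ uniformly. Finally, replace $\zeta(3-3s)$ by $\sum n^{3s-3}e^{-n/X^{10}}$, with error $O(1/X)$. As $\|\zeta(3-3s)^2\|_2\ll X^\ep$, these steps also change $\Phi$ by $o(1)$ in $\|\cdot\|_1$.

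Now expand the product into powers $r_1^{s-4/5}$, with $r_1$ rational, and integrate termwise. The terms with $|\log(r_1/r)|>X^{-1/2}$ contribute $o(1)$ in total. All factors other than $\zeta(3-3s)^2$ have length $L^{O(1)}$, so any remaining $r_1$ has numerator and denominator $\ll L^{O(1)}$. For small $\delta$ there is at most one such $r_1$. If $r$ is rational, then $r_1=r$ for large $X$, and its coefficient tends to $\gamma(r)$ by dominated convergence. If $r$ is irrational, the height of $r_1$ tends to infinity, and its coefficient is bounded by $\gamma^+(r_1)=o(1)$. This proves \eqref{eq:mean}.
\end{proof}

The Riemann hypothesis is needed only to show that these frequencies account for all of $f$.

\begin{lemma}\label{lem:ap}
Assume the Riemann hypothesis. For every $\ep>0$ there is a finite sum $f^*(x)=\kappa_0\sum_r\gamma^*(r)\cos(2\pi\kappa r^{1/10}x)$ with
\[\limsup_{X\to\infty}\frac1X\int_1^X|f-f^*|^2\dd x\le\ep.\]
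\end{lemma}

\begin{proof}
Let $\sigma_\pm=4/5\pm1/100$. On these two lines $G$ converges absolutely, and each factor $\zeta^{\pm1}$ of $\Phi$ is evaluated to the right of the critical line. Under our hypothesis, \eqref{eq:smooth} and its analogue for $1/\zeta$ approximate each such factor within $o(1)$, for $t\asymp T$, by a polynomial of length $T^\delta$. Apply the mean value theorem to a fixed power of the part of this polynomial with $n>n_0$. For any fixed $p$ and small $\delta$, the normalized $L^p$ norm of that part tends to $0$ as $n_0\to\infty$, uniformly in $T$. By H\"older's inequality, for any $\ep_1>0$ there is a finite sum $\Phi^*(s)=\sum\gamma^*(r)r^{s-4/5}$ with
\[\int_T^{2T}|(\Phi-\Phi^*)(\sigma_\pm+it)|^2\dd t\le\ep_1T\qquad\text{for all large }T.\]

Let $f^*$ have these coefficients, and put $D(B)=\Delta_0(B)-B^{4/5}f^*(B^{1/10})$ for $B\ge1$. Recall that $\chi(z)=2\int_0^\infty x^{-z}\cos(2\pi x)\dd x$ for $0<\Re z<1$. The Mellin transform of $B^{4/5}\cos(2\pi\lambda B^{1/10})$ over $[1,\infty)$ is entire. On subtracting the integral over $(0,1)$, expanded as a power series, we see that it equals
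\[5\lambda^{10s-8}\chi(10s-7)+O_\lambda(1/|t|).\]
Hence $\widetilde D$ is holomorphic, of polynomial growth, for $\sigma>7/9$. By \eqref{eq:stirling} and Lemma~\ref{lem:real}(3),
\begin{equation}\label{eq:D}
\int_T^{2T}|\widetilde D(\sigma_\pm+it)|^2\dd t\ll\ep_1T^{\mp1/5}\qquad\text{for all large }T,
\end{equation}
with an absolute implied constant.

Given a large $X$, take $T=X^{1/10}$. Split $D$ into its Gaussian smoothing, with transform $\widetilde D(s)e^{s^2/T^2}$, and the remainder. Apply Plancherel's identity on $\sigma_-$ to the first part and on $\sigma_+$ to the second. This gives
\[\int_X^{2X}|D|^2\dd B\ll X^{1+2\sigma_-}\!\int_{(\sigma_-)}\!|\widetilde De^{s^2/T^2}|^2\dd t+X^{1+2\sigma_+}\!\int_{(\sigma_+)}\!|\widetilde D(1-e^{s^2/T^2})|^2\dd t.\]
By \eqref{eq:D}, the two integrals on the right are $\ll\ep_1T^{1/5}$ and $\ll\ep_1T^{-1/5}$. So the left side is $\ll\ep_1X^{13/5}$. The term $\R$ in \eqref{eq:Delta} contributes $o(X^{13/5})$. Substituting $B=x^{10}$ and summing over dyadic ranges proves the lemma.
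\end{proof}

\section{Completion of the proofs}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Write $F(s)/E(s)=\sum g(l)l^{-s}$. Then
\[N^0(B)=\sum_lg(l)\iint\EE\Bigl(\frac B{lh}\Bigr)\dd u\dd a.\]
Both $\sum|g(l)|l^{-\sigma}$ and $I(\sigma)$ converge for $\sigma>5/6$, and $11/13>5/6$. So Proposition~\ref{prop:div} gives $\Delta_0(B)\ll B^{11/13+\ep}$.

Since $N$ is increasing, $N(B)$ lies between its averages over $[B-Y,B]$ and $[B,B+Y]$, where $Y=B^{5/6}$. By Proposition~\ref{prop:red} and Cauchy's inequality,
\[\Delta(B)\ll B^\ep\bigl(Y+B^{11/13}+B^{5/4}Y^{-1/2}\bigr)\ll B^{11/13+\ep}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:true}]
For the upper bound in (1), take $\sigma=5/6+\ep$. The functional equation and (a) give
\[\int_T^{2T}|F(s)|^2\dd t\ll T^{7-8\sigma}T^{2/3+\ep}\int_T^{2T}|\zeta(4-4s)|^2|\zeta(2s-1)|^6\dd t\ll T^{2-6\ep}.\]
By Plancherel's theorem $\|\Delta_0\|_{(\sigma)}<\infty$, and the bound follows from Proposition~\ref{prop:red}.

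For the lower bound, Lemma~\ref{lem:bohr} and Bessel's inequality give, for $w\ge0$,
\[\liminf_{X\to\infty}\frac1X\int f(x)^2w(x/X)\dd x\ge\frac{\kappa_0^2}2\sum_r\gamma(r)^2\int w=\frac{13C}5\int w.\]
Since
\begin{equation}\label{eq:change}
\int_1^{X^{10}}\Delta(B)^2\dd B=10\int_1^Xf(x)^2x^{25}\dd x,
\end{equation}
it suffices to let $w$ increase to $10x^{25}\mathbf 1_{(0,1)}(x)$.

Suppose now that $f\le K$ for some constant $K$. By Theorem~\ref{thm:zeta},
\[\int_1^\infty(K-f(x))x^{-1-z}\dd x=\frac Kz-\frac1{10}\widetilde\Delta\Bigl(\frac45+\frac z{10}\Bigr)\]
continues analytically along $z>0$, with at most a simple pole at $0$. By Landau's theorem, the integral converges for $z>0$ and is $O(1/z)$ as $z\to0$. Hence there are $K'$ and a sequence $X\to\infty$ along which $X^{-1}\int_X^{2X}(K-f)\dd x\le K'$.

Choose $r_0$ with $\gamma(r_0)\ne0$. By \eqref{eq:Phip}, $|\gamma(r_0p^3)|\asymp p^{-3/5}$ for large primes $p$. For a finite set $\mathcal P$ of such primes, form the Riesz product
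\[\Pi(x)=\prod_{p\in\mathcal P}\Bigl(1+\operatorname{sgn}\gamma(r_0p^3)\cos\bigl(2\pi\kappa(r_0p^3)^{1/10}x\bigr)\Bigr)\ge0.\]
The positive tenth roots of distinct tenth-power-free positive integers are linearly independent over $\QQ$ \cite{Bes}. So a frequency of $\Pi$ that involves two or more primes is neither $0$ nor $\pm\kappa r^{1/10}$ with $r$ rational. Take $w$ supported in $[1,2]$, with $0\le w\le1$ and $\int w=1/2$. Along our sequence, Lemma~\ref{lem:bohr} gives
\[0\le\frac1X\int(K-f(x))\Pi(x)w(x/X)\dd x\le K'-\frac{\kappa_0}4\sum_{p\in\mathcal P}|\gamma(r_0p^3)|+o(1).\]
This is impossible for large $\mathcal P$, because $\sum p^{-3/5}$ diverges. The same argument applies to $-f$, and (1) follows.

Under the Riemann hypothesis, Lemma~\ref{lem:ap} shows that $f$ is almost periodic in the mean-square sense of Besicovitch, with mean $0$. Lemma~\ref{lem:bohr} identifies its Fourier coefficients. By Parseval's identity its mean square is $13C/5$, and \eqref{eq:change} gives the asymptotic formula in (2).

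Each $f^*$ has a limiting distribution, by the Kronecker--Weyl theorem. The mean-square approximation shows that $f$ has one too, with mean $0$ and variance $13C/5$. The substitution $B=x^{10}$ preserves natural densities, so $B^{-4/5}\Delta(B)$ has the same distribution.
\end{proof}

\end{document}
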